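\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Transcendence and mock theta functions]
{Transcendental values of Ramanujan's\\ mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a mock theta function and let $0<|\alpha|<1$. We show that
$F(\zeta\alpha)$ is transcendental over $\Q(\alpha)$ for a set of roots of
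unity $\zeta$ of density one. For algebraic $\alpha$ the number of exceptions
is bounded independently of $\alpha$, and almost all pairs of these values are
algebraically independent. In the $p$-adic domain we prove transcendence at
explicit points, for example for Ramanujan's $f(p^{1/5})$. Modulo a prime $p$ we
show that $F$ is either a Laurent polynomial or transcendental over $\F_p(q)$,
which proves a recent conjecture on $\omega(q)$. The proofs use harmonic Maass
forms and the known transcendence theorems for modular functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ramanujan introduced the mock theta functions in his last letter to Hardy. The
best known of them is
\begin{equation}
f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2(1+q^2)^2\cdots(1+q^n)^2}
=1+q-2q^2+3q^3-\cdots .
\label{eq:f}
\end{equation}
Zwegers \cite{Zw01}, \cite{Zw02} showed that these series become modular once a
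nonholomorphic term is added. For ordinary modular forms the arithmetic nature
of the values at algebraic $q$ is well understood. Barr\'e-Sirieix, Diaz,
Gramain and Philibert \cite{BDGP} proved the conjecture of Mahler and Manin that
\begin{equation}
j(\alpha)\notin\Qbar\qquad(\alpha\in\Qbar,\ 0<|\alpha|<1),
\label{eq:MM}
\end{equation}
both in $\C$ and in $\C_p$. Here $j(q)=q^{-1}+744+\cdots$ is the modular
invariant. Voloch \cite{Vo} proved the analogue in characteristic $p$:
\begin{equation}
j(q)\bmod p\ \text{ is transcendental over }\F_p(q).
\label{eq:Vol}
\end{equation}
Nesterenko \cite{Ne} proved that the normalized Eisenstein series satisfy
\begin{equation}
\trdeg_\Q\Q\bigl(\alpha,E_2(\alpha),E_4(\alpha),E_6(\alpha)\bigr)\ge3
\qquad(\alpha\in\C,\ 0<|\alpha|<1).
\label{eq:Nes}
\end{equation}
This implies that Jacobi's theta series are transcendental at algebraic points
\cite{Be}, \cite{DNNS}.

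The corresponding problem for mock theta functions is open, and earlier work
concerns irrationality. Mingarelli \cite{Mi} showed that $f$ and twelve other
functions of orders $3$ and $5$ are irrational at $q=\pm\frac12,\pm\frac13,\dots$.
See that paper for previous results, and \cite{KY} for irrationality measures of
related $q$-series. The only transcendence statements at algebraic $q$ known to
us are those that can be read off from particular identities. For instance,
Watson \cite{Wa} showed that the even part of the third order function $\nu(q)$
is an eta-quotient up to a power of $q$. Hence $\nu(i/2)$ is transcendental by
\eqref{eq:Nes}.

We prove analogues of \eqref{eq:MM}--\eqref{eq:Nes} that apply to all mock theta
functions. We state them here for $f$. Let $\mu_N$ be the group of $N$-th roots
of unity, and let $\ell$ and $p$ denote primes. For every algebraic $\alpha$
with $0<|\alpha|<1$ and every $N\ge1$,
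\begin{equation}
\#\{\zeta\in\mu_N: f(\zeta\alpha)\in\Qbar\}
\le N\prod_{\ell\mid N,\ \ell\ge5}\frac{\ell+1}{2\ell}.
\label{eq:intro1}
\end{equation}
In addition,
\begin{align}
\trdeg_\Q\Q\bigl(f(\zeta\alpha):\zeta\in\mu_5\bigr)&\ge2,\label{eq:intro2}\\
\trdeg_\Q\Q\bigl(f'(\zeta\alpha):\zeta\in\mu_7\bigr)&\ge3.\label{eq:intro3}
\end{align}
There are asymptotically $3Q^2/\pi^2$ roots of unity of order at most $Q$. For
every complex $\alpha$ with $0<|\alpha|<1$ we show that
\begin{equation}
\#\{\zeta:\ord\zeta\le Q,\ f(\zeta\alpha)\text{ is algebraic over }\Q(\alpha)\}
=o(Q^2).
\label{eq:intro4}
\end{equation}
For algebraic $\alpha$ the bound is $O(Q^2/\sqrt{\log Q})$, uniformly in
$\alpha$. Thus for almost all $\zeta$ the number $f(\zeta/2)$ is
transcendental, and $f(\zeta e^{-\pi})$ and $e^\pi$ are algebraically
independent. These results fall short of transcendence at every complex
algebraic point. In particular we do not decide whether $f(1/2)$ is
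transcendental.

In the $p$-adic domain we can treat individual points. For every $p$, and every
$n$ with a prime factor $\ge5$, we show that in $\C_p$
\begin{equation}
f(p^{1/n})\notin\Qbar .
\label{eq:intro5}
\end{equation}
In characteristic $p$ we solve the problem completely: the reduction of a mock
theta function with integer coefficients is either a Laurent polynomial or
transcendental over $\F_p(q)$. For every $p$ this gives
\begin{equation}
f(q)\bmod p\ \text{ and }\ \omega(q)\bmod p\ \text{ are transcendental over }\F_p(q),
\label{eq:intro6}
\end{equation}
where $\omega$ is the third order function \eqref{eq:omega}. It was conjectured
in \cite[Conjecture 1]{Per} that the coefficients of $q\omega(q)$ are not
eventually periodic modulo any odd prime. This follows from \eqref{eq:intro6}.

The nonholomorphic term is supported on a quadratic sequence, so a suitable
combination of rotations $F(\zeta q)$ of a mock theta function $F$ is modular.
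This device comes from the theory of partition congruences. Bringmann and Ono
\cite{BO} used it in the form of quadratic twists, and Garvan \cite{Ga} in the
form of Atkin's $U$ operator. What we need is that there are such combinations,
not identically zero, using only the $\zeta$ in an \emph{arbitrary} subset of
$\mu_N$ that is not too small. We apply this to the set of $\zeta$ for which the
value is algebraic. No new auxiliary function is constructed: the only
transcendence theorems used are \eqref{eq:MM}--\eqref{eq:Nes}.

Section \ref{sec:op} produces the modular combinations. Section
\ref{sec:values} contains the general theorems on complex and $p$-adic values,
which include \eqref{eq:intro1}--\eqref{eq:intro5}. Section \ref{sec:modp}
treats characteristic $p$.

\section{The rotation operator $T_c$}\label{sec:op}

Let $z=x+iy$ lie in the upper half-plane $\HH$, and write $e(z)=e^{2\pi iz}$ and
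$q^\lambda=e(\lambda z)$. Let $\eta$ be Dedekind's function and
$\Delta=\eta^{24}$. For $k\in\frac12\Z$ we say that a function $G$ on $\HH$
\emph{has weight} $k$ if $G/\eta^{2k}$ is invariant under a subgroup of finite
index in $\SL_2(\Z)$, and if for each
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$
the function
$$
(G|\gamma)(z)=(cz+d)^{-k}G(\gamma z)
$$
is $O(e^{Ay})$ for some $A$ as $y\to\infty$. The holomorphic functions of weight
$k$ form a vector space $\cM_k$.

If $G$ has weight $k$ and $r\in\Q$, then $G(z+r)$ has weight $k$. Indeed,
$\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ commensurates
$\SL_2(\Z)$ and permutes the cusps. Also $\eta(z+r)/\eta(z)$ is invariant under
a subgroup of finite index, because its $24$th power is.

We follow Zagier's definition \cite{Za09}. A \emph{mock theta function} is a
series $F(q)=\sum_{n\ge n_0}a(n)q^n$, convergent for $0<|q|<1$, for which
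\begin{equation}
\widehat F(z)=q^\lambda F(q)+\sum_{m\in\Z}\varepsilon(m)\,m^{\frac32-k}\,q^{-tm^2}
\int_y^\infty v^{-k}e^{-4\pi tm^2v}\,dv
\label{eq:hat}
\end{equation}
has weight $k$. Here $k\in\{\frac12,\frac32\}$, the numbers $\lambda$ and $t>0$
are rational, and $\varepsilon$ is periodic. The term $m=0$ is omitted when
$k=\frac12$. We require that the unary theta series
$$
g(z)=\sum_{m\in\Z}\overline{\varepsilon(m)}\,m^{\frac32-k}q^{tm^2}
$$
be nonzero, and that
\begin{equation}
\cS=\{-\lambda-tm^2:\varepsilon(m)\ne0\}
\label{eq:S}
\end{equation}
be a set of integers. \emph{We always assume that the $a(n)$ are algebraic.}

The function $\widehat F$ is a harmonic Maass form, and
$\partial\widehat F/\partial\overline z=-\frac i2y^{-k}\overline g$. The series
$g$ is a holomorphic modular form of weight $2-k$, and is a cusp form when
$k=\frac12$. Ramanujan's functions, a few of them after adding a constant, are
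examples with $k=\frac12$ \cite{Zw01}, \cite{Zw02}, \cite{KK}. For $f$ we have
$\lambda=-\frac1{24}$ and $t=\frac1{24}$. The generating function of the Hurwitz
class numbers is an example with $k=\frac32$, $\lambda=0$ and $t=1$ \cite{Za75}.

For $N\ge1$ we put
\begin{align*}
\sigma(N)&=\#\{n\bmod N:n\in\cS\},\\
s(N)&=\#\{n\bmod N:a(n)\ne0\}.
\end{align*}
If $\ell$ is odd and does not divide the denominators of $\lambda$ and $t$, then
$\sigma(\ell)\le\frac12(\ell+1)$ by \eqref{eq:S}. By the Chinese remainder
theorem,
\begin{equation}
\sigma(N)\le N{\prod_{\ell\mid N}}'\,\frac{\ell+1}{2\ell}\ll_F N\,h(N),
\qquad h(N):=\prod_{\ell\mid N}\frac{\ell+1}{2\ell},
\label{eq:sigma}
\end{equation}
where the first product is over those primes. Note that $Nh(N)\ge1$.

For a function $c:\mu_N\to\Qbar$ let
$\hat c(n)=\sum_{\zeta\in\mu_N}c(\zeta)\zeta^n$, and define
\begin{equation}
T_cF=\sum_{\zeta\in\mu_N}c(\zeta)F(\zeta q)=\sum_n\hat c(n)\,a(n)\,q^n .
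\label{eq:Tc}
\end{equation}
For $E\subseteq\mu_N$ define the $\Qbar$-vector space
$$
V_E=\{T_cF:\ c\text{ is supported on }E,\ \hat c\text{ vanishes on }\cS\}.
$$

\begin{theorem}\label{thm:VE}
Let $F$ be a mock theta function and $E\subseteq\mu_N$. Then
$q^\lambda V_E\subseteq\cM_k$, and
\begin{equation}
\dim V_E\ge\frac{|E|\,s(N)}{N}-\sigma(N).
\label{eq:dim}
\end{equation}
\end{theorem}

\begin{proof}
The function
$$
\sum_{b=0}^{N-1}c\bigl(e(b/N)\bigr)\,e(-\lambda b/N)\,\widehat F(z+b/N)
$$
has weight $k$. It is obtained from \eqref{eq:hat} by multiplying each term in
$q^{n+\lambda}$ by $\hat c(n)$. If $\hat c$ vanishes on $\cS$ it equals
$q^\lambda T_cF$, which is holomorphic. This proves the first assertion.

The dimension of the span of the $F(\zeta q)$, $\zeta\in E$, is the rank of the
matrix $(\zeta^r)$. Here $\zeta$ runs over $E$, and $r$ runs over the $s(N)$
classes that contain an $n$ with $a(n)\ne0$. This is a submatrix of $\sqrt N$
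times a unitary matrix, so its singular values are at most $\sqrt N$. The sum of
their squares is $|E|\,s(N)$. Hence the rank is at least $|E|\,s(N)/N$. The
vanishing of $\hat c$ on $\cS$ amounts to $\sigma(N)$ linear conditions on $c$,
and \eqref{eq:dim} follows.
\end{proof}

To use \eqref{eq:dim} we need $s(N)$ to be large. The next proof, like the last,
uses a form of the uncertainty principle for the finite Fourier transform;
compare \cite{DS}.

\begin{theorem}\label{thm:s}
Let $F$ be a mock theta function. There is a $\kappa>0$ such that
$s(N)\ge\kappa N$ for all $N$. Moreover $s(\ell)=\ell$ for all large primes
$\ell$.
\end{theorem}

\begin{proof}
For $\gamma\in\SL_2(\Z)$ the Fourier expansion of a harmonic Maass form
\cite[Section 3]{BF} gives
\begin{equation}
(\widehat F|\gamma)(z)=\sum_{n\le0}a_\gamma(n)q^n+o(1)\qquad(y\to\infty),
\label{eq:cusp}
\end{equation}
uniformly in $x$, with a finite sum over rational $n$. The nonholomorphic part
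is absorbed in the $o(1)$ because $g$ is holomorphic at the cusps, and is
cuspidal when $k=\frac12$. There are only finitely many functions
$\widehat F|\gamma$. The proof has three parts.
\begin{enumerate}
\item[(i)] Either some $a_\gamma(n)$ with $n<0$ is nonzero, or $k=\frac32$ and
some $a_\gamma(0)$ is nonzero.
\item[(ii)] There is a function $w(y)>0$ such that
$$
C(\zeta)=\lim_{y\to0^+}F(\zeta e^{-2\pi y})/w(y)
$$
exists for every root of unity $\zeta$, is not always zero, and satisfies
$C(\zeta)\ll(\ord\zeta)^{-3/2}$.
\item[(iii)] The theorem follows from (ii).
\end{enumerate}

\medskip\noindent
Part (i). This is the argument of Bruinier and Funke \cite{BF}. The differential
$g\widehat F\,dz$ is invariant under a subgroup of finite index, and
$$
d(g\widehat F\,dz)=-y^{-k}|g|^2\,dx\wedge dy .
$$
If (i) fails, then $g\widehat F$ tends to $0$ at every cusp. Stokes' theorem on
a truncated fundamental domain then gives $g=0$, a contradiction.

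\medskip\noindent
Part (ii). The $m$-th term of the sum in \eqref{eq:hat} is
$O(y^{-1/2}e^{-2\pi tm^2y})$. Therefore
\begin{equation}
\widehat F(z)=q^\lambda F(q)+O(1/y)\qquad(0<y\le1).
\label{eq:small}
\end{equation}
Let $\zeta=e(a/c)$ have order $c$, and choose
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$.
Then
\begin{equation}
\widehat F\Bigl(\frac ac+iy\Bigr)=\Bigl(\frac{i}{cy}\Bigr)^k
(\widehat F|\gamma)\Bigl(-\frac dc+\frac{i}{c^2y}\Bigr).
\label{eq:radial}
\end{equation}
Let $m_\zeta$ be the largest $m>0$ with $a_\gamma(-m)\ne0$, or $0$ if there is
none. The $m_\zeta$ are bounded.

Suppose that some $m_\zeta$ is positive. Then $m_\zeta/(\ord\zeta)^2$ has a
positive maximum $m^*$, which is attained at finitely many $\zeta$. Take
$w(y)=y^{-k}e^{2\pi m^*/y}$. By \eqref{eq:cusp}--\eqref{eq:radial} the limit
$C(\zeta)$ exists, and it is nonzero precisely at those finitely many $\zeta$.

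Otherwise $k=\frac32$ by (i), and we take $w(y)=y^{-3/2}$. The same formulas
show that the limit exists and that $|C(\zeta)|=c^{-3/2}|a_\gamma(0)|$. Every
cusp is equivalent to a finite one, so by (i) this is not always zero.

\medskip\noindent
Part (iii). Fix $\zeta_0$ with $C(\zeta_0)\ne0$. For $r\in\Z/N\Z$ put
\begin{equation}
F_r(q)=\sum_{n\equiv r\ (N)}a(n)q^n=\frac1N\sum_{\zeta\in\mu_N}\zeta^{-r}F(\zeta q),
\label{eq:Fr}
\end{equation}
and let $\phi(r)=\sum_{\zeta\in\mu_N}\zeta^{-r}C(\zeta\zeta_0)$. Then
$NF_r(\zeta_0e^{-2\pi y})/w(y)\to\phi(r)$, so $\phi$ is supported on at most
$s(N)$ classes. We take norms with respect to the uniform probability measure on
$\Z/N\Z$. Parseval's identity gives $\|\phi\|_2\ge|C(\zeta_0)|$. The
Hausdorff--Young inequality gives
$$
\|\phi\|_3\le B:=\Bigl(\sum_{\zeta}|C(\zeta)|^{3/2}\Bigr)^{2/3},
$$
where the sum is over all roots of unity. It converges because
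$\sum c\cdot c^{-9/4}$ does. By H\"older's inequality,
$$
|C(\zeta_0)|\le\|\phi\|_2\le\bigl(s(N)/N\bigr)^{1/6}B .
$$
So we may take $\kappa=(|C(\zeta_0)|/B)^6$.

Finally let $N=\ell$ be prime to $\ord\zeta_0$. Then $\zeta\zeta_0$ has order at
least $\ell$ for $\zeta\ne1$ in $\mu_\ell$. Hence
$\phi(r)=C(\zeta_0)+O(\ell^{-1/2})$, which is nonzero for all $r$ when $\ell$ is
large.
\end{proof}

We also record a standard fact about $\cM_k$.

\begin{lemma}\label{lem:eq}
Let $k\in\frac12\Z$, let $L$ be a subfield of $\C$, and let
$G=q^\lambda H\in\cM_k$ with $\lambda\in\Q$ and $0\ne H\in L((q))$. Choose an
integer $b\ge1$ with $b\lambda\in\Z$, and put
$$
u=q^{24b\lambda}H^{24b}\Delta^{-2kb}\in L((q)).
$$
Then there are $A_i\in L[X]$, with $A_0\ne0$, such that
\begin{equation}
u^n+A_{n-1}(j)u^{n-1}+\dots+A_0(j)=0 .
\label{eq:ueq}
\end{equation}
\end{lemma}

\begin{proof}
The function $u=(G/\eta^{2k})^{24b}$ lies in $\cM_0$. The elementary symmetric
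functions of its finitely many transforms under $\SL_2(\Z)$ are polynomials in
$j$. This gives a monic equation with $A_i\in\C[X]$. All the series $j^mu^i$
have coefficients in $L$. So the equation remains true when an $L$-linear
projection $\C\to L$ fixing $1$ is applied to the coefficients of the $A_i$.
Dividing by a power of $u$ makes $A_0\ne0$.
\end{proof}

We illustrate with $F=f$. Dragonette's asymptotic formula \cite{Dr}
$$
a(n)\sim\frac{(-1)^{n-1}}{2\sqrt n}\,e^{\pi\sqrt{n/6}}
$$
shows that $a(n)\ne0$ for all large $n$. Together with \eqref{eq:sigma} this
gives
\begin{equation}
s(N)=N,\qquad\sigma(N)\le N\prod_{\ell\mid N,\ \ell\ge5}\frac{\ell+1}{2\ell}.
\label{eq:fdata}
\end{equation}
The set $\cS=\{0,-1,-2,-5,-7,\dots\}$ misses the classes $1$ and $2$ modulo $5$.
Thus $V_{\mu_5}$ has the basis
$$
\sum_{n\ge0}a(5n+1)q^{5n+1},\qquad\sum_{n\ge0}a(5n+2)q^{5n+2}.
$$

\section{The values}\label{sec:values}

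Throughout this section $F$ is a mock theta function. In each of the three
settings below, a set $E$ of exceptional roots of unity gives a space $V_E$ of
modular forms whose values are too dependent. This bounds $\dim V_E$, and
\eqref{eq:dim} then bounds $|E|$.

\subsection{Values at algebraic points}

\begin{theorem}\label{thm:alg}
Let $\alpha$ be algebraic with $0<|\alpha|<1$, and let $N\ge1$. Let
$L\subset\C$ be an algebraically closed field of transcendence degree $d$ over
$\Q$. Then
\begin{align}
\#\{\zeta\in\mu_N:F(\zeta\alpha)\in L\}&\le\frac{N}{s(N)}\,(\sigma(N)+d)
\qquad\text{if }d\le1,\label{eq:alg1}\\
\#\{\zeta\in\mu_N:F'(\zeta\alpha)\in L\}&\le\frac{N}{s(N)}\,(\sigma(N)+d)
\qquad\text{if }d\le2.\label{eq:alg2}
\end{align}
Moreover $1$ and the numbers $F(\zeta\alpha)$, $\zeta\in\mu_N$, span a
$\Qbar$-vector space of dimension at least $s(N)-\sigma(N)+1$.
\end{theorem}

Let $\cR$ be the ring of holomorphic functions on $\HH$ that are algebraic over
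$\Qbar(E_2,E_4,E_6)$, and let $D=q\,d/dq$. By Ramanujan's equations
$$
DE_2=\tfrac1{12}(E_2^2-E_4),\qquad DE_4=\tfrac13(E_2E_4-E_6),\qquad
DE_6=\tfrac12(E_2E_6-E_4^2),
$$
the ring $\cR$ is stable under $D$. It contains every $G$ as in Lemma
\ref{lem:eq} with $L=\Qbar$. The next lemma is the usual way of extending
\eqref{eq:Nes} to higher level; compare \cite{Be}, \cite{BP}, \cite{DNNS}.

\begin{lemma}\label{lem:inj}
If $z_0\in\HH$ and $e(z_0)$ is algebraic, then evaluation at $z_0$ is injective
on $\cR$.
\end{lemma}

\begin{proof}
A nonzero $G\in\cR$ satisfies an equation $\sum_iP_i(E_2,E_4,E_6)G^i=0$, where
the $P_i$ are polynomials over $\Qbar$ and $P_0\ne0$. If $G(z_0)=0$, then
$P_0(E_2,E_4,E_6)$ vanishes at $z_0$, contrary to \eqref{eq:Nes}.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $G_1,\dots,G_n\in q^\lambda V_E$ be linearly independent over $\Qbar$. If
$n\le2$, the $G_i$ are algebraically independent over $\Qbar$. If $n\le3$, the
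functions $DG_i-\lambda G_i$ are algebraically independent over $\Qbar$.
\end{lemma}

\begin{proof}
The functions $E_2,E_4,E_6$ are algebraically independent, for example by
\eqref{eq:Nes}. So we may define derivations
$$
\delta=\frac{\partial}{\partial E_2},\qquad
W=2E_2\frac{\partial}{\partial E_2}+4E_4\frac{\partial}{\partial E_4}
+6E_6\frac{\partial}{\partial E_6}.
$$
Ramanujan's equations give $[\delta,D]=\frac1{12}W$ and $[W,D]=2D$. The
derivations extend uniquely to the field of fractions of $\cR$, and the
relations persist by uniqueness.

Both $\delta$ and $W$ annihilate $j$, and hence the function $u$ of Lemma
\ref{lem:eq}. Since $\delta\Delta=0$ and $W\Delta=12\Delta$, we get
$\delta G_i=0$ and $WG_i=kG_i$. For $\psi_i=DG_i-\lambda G_i$ it follows that
$$
\delta\psi_i=\tfrac k{12}G_i,\qquad W\psi_i=(k+2)DG_i-k\lambda G_i,\qquad
D\psi_i=D^2G_i-\lambda DG_i .
$$
The $G_i$ have algebraic coefficients, so they are linearly independent over
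$\C$ and their Wronskian is nonzero. Also $k(k+2)\ne0$. Hence the matrix with
rows $(WG_i,DG_i)$ has rank $n$ if $n\le2$, and the matrix with rows
$(\delta\psi_i,W\psi_i,D\psi_i)$ has rank $n$ if $n\le3$. The lemma follows from
the Jacobian criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Choose $z_0$ with $e(z_0)=\alpha$. The number $e(\lambda z_0)$ is algebraic and
nonzero.

Let $E$ be the set in \eqref{eq:alg1}. By \eqref{eq:Tc}, $G(z_0)\in L$ for every
$G\in q^\lambda V_E$. If $\dim V_E\ge d+1$, then Lemmas \ref{lem:indep} and
\ref{lem:inj} give $d+1$ algebraically independent elements of $L$, which is
impossible. So $\dim V_E\le d$, and \eqref{eq:dim} gives \eqref{eq:alg1}.

Now let $E$ be the set in \eqref{eq:alg2}. For $G=q^\lambda T_cF$ with $c$
supported on $E$ we have
$$
(DG-\lambda G)(z_0)=e(\lambda z_0)\sum_{\zeta\in E}c(\zeta)\,\zeta\alpha\,
F'(\zeta\alpha)\in L .
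$$
The same two lemmas give $\dim V_E\le d$, and \eqref{eq:alg2} follows.

Finally take $E=\mu_N$. The space $q^\lambda V_E$ contains no nonzero constant,
by Lemma \ref{lem:indep} with $n=1$. So $\Qbar+q^\lambda V_E$ has dimension at
least $s(N)-\sigma(N)+1$. Evaluation at $z_0$ embeds it in the span of $1$ and
the $F(\zeta\alpha)$.
\end{proof}

By \eqref{eq:fdata}, the case $d=0$ of \eqref{eq:alg1} gives \eqref{eq:intro1}.
For $f$ we have $\sigma(5)+1<5$ and $\sigma(7)+2<7$, which gives
\eqref{eq:intro2} and \eqref{eq:intro3}.

\begin{corollary}\label{cor:dens}
Let $\alpha$, $L$ and $d$ be as in Theorem \ref{thm:alg}, and consider the roots
of unity of order at most $Q$, where $Q\ge2$. Each of the following statements
fails for a proportion $O(1/\sqrt{\log Q})$ of the choices of roots of unity,
with a constant depending only on $F$.
\begin{enumerate}
\item[(i)] $F(\zeta\alpha)\notin L$, if $d\le1$.
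\item[(ii)] $F'(\zeta\alpha)\notin L$, if $d\le2$.
\item[(iii)] $F(\zeta_1\alpha)$ and $F(\zeta_2\alpha)$ are algebraically
independent.
\item[(iv)] $F'(\zeta_1\alpha)$, $F'(\zeta_2\alpha)$ and $F'(\zeta_3\alpha)$ are
algebraically independent.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thm:alg} and \ref{thm:s} and by \eqref{eq:sigma}, the number of
exceptions to (i) or (ii) is $\ll\sum_{N\le Q}Nh(N)$. A multiplicative function
$h$ with values in $[0,1]$ satisfies \cite[Theorem 01]{HT}
$$
\sum_{N\le Q}h(N)\ll\frac{Q}{\log Q}\exp\Bigl(\sum_{\ell\le Q}\frac{h(\ell)}{\ell}\Bigr).
$$
Here $h(\ell)=\frac12+\frac1{2\ell}$, so the right side is
$\ll Q/\sqrt{\log Q}$. This proves (i) and (ii). The bounds do not depend on
$L$. For (iii) and (iv) we choose the $\zeta_i$ one at a time, taking for $L$
the algebraic closure of the field generated by the earlier values.
\end{proof}

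The argument also applies to Andrews' smallest parts function, whose generating
function differs from a mock theta function by a quasimodular term.

\begin{corollary}\label{cor:spt}
The bound \eqref{eq:intro1} remains true when $f$ is replaced by
$R(q)=\sum_{n\ge1}\spt(n)q^n$.
\end{corollary}

\begin{proof}
Let $P=q^{1/24}/\eta$ be the partition generating function. By Bringmann
\cite{Br}, in the form given in \cite[Theorem 2.1]{Ga}, the series
$F=12R+24DP-P$ is a mock theta function with $k=\frac32$,
$\lambda=-\frac1{24}$ and $t=\frac1{24}$. Suppose that $\hat c$ vanishes on the
set $\cS$ of $F$. Then
$$
12\,q^{-1/24}T_cR=q^{-1/24}T_cF-24D\bigl(q^{-1/24}T_cP\bigr).
$$
The function $q^{-1/24}T_cP$ is a combination of rational translates of
$1/\eta$, so it lies in $\cM_{-1/2}$. Hence $q^{-1/24}T_cR\in\cR$. This function
has no constant term. By Lemma \ref{lem:inj}, either $T_cR=0$ or
$(T_cR)(\alpha)$ is transcendental.

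The first alternative forces $c=0$, since $\spt(n)>0$ for $n\ge1$. So no nonzero
$c$ supported on $\{\zeta\in\mu_N:R(\zeta\alpha)\in\Qbar\}$ has $\hat c=0$ on
$\cS$. That set therefore has at most $\sigma(N)$ elements, and we apply
\eqref{eq:sigma}.
\end{proof}

\subsection{Values at arbitrary complex points}

\begin{theorem}\label{thm:any}
Let $\alpha\in\C$ with $0<|\alpha|<1$. Then $F(\zeta\alpha)$ is transcendental
over $\Q(\alpha)$ for all but $o(Q^2)$ of the roots of unity $\zeta$ of order at
most $Q$.
\end{theorem}

Lemma \ref{lem:inj} is not available here, since a modular form may vanish at
$\alpha$. We replace it by the following lemma. Let $L$ be the algebraic closure
of $\Q(\alpha)$ in $\C$.

\begin{lemma}\label{lem:finite}
For each $M\ge1$ there is a finite set $Z_M$ of roots of unity such that, for
every root of unity $\xi\notin Z_M$,
$$
\#\{\zeta\in\mu_M:F(\zeta\xi\alpha)\in L\}\le\kappa^{-1}(\sigma(M)+1).
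$$
\end{lemma}

\begin{proof}
For each $E\subseteq\mu_M$ with $V_E\ne0$ fix a nonzero $H_E\in V_E$. These
finitely many series have finitely many zeros on the circle $|q|=|\alpha|$. Let
$Z_M$ be the set of $\xi$ for which $\xi\alpha$ is one of the zeros.

Let $\xi\notin Z_M$, put $\beta=\xi\alpha$, and let $E$ be the set to be
counted. Suppose that $\dim V_E\ge2$, and choose $H^*\in V_E$ independent of
$H_E$. Both $H_E(\beta)$ and $H^*(\beta)$ lie in $L$, and $H_E(\beta)\ne0$. So
$$
H=H_E(\beta)H^*-H^*(\beta)H_E
$$
is a nonzero series over $L$ with $q^\lambda H\in\cM_k$ and $H(\beta)=0$.
Equation \eqref{eq:ueq} for $H$ gives $A_0(j(\beta))=0$, so $j(\beta)\in L$.

Equation \eqref{eq:ueq} for $H_E$ now shows that the nonzero number
$$
\beta^{24b\lambda}H_E(\beta)^{24b}\Delta(\beta)^{-2kb}
$$
lies in $L$. Hence $\Delta(\beta)\in L$. Since $E_4^3=j\Delta$ and
$E_6^2=(j-1728)\Delta$, the field $L$ contains $\beta$, $E_4(\beta)$ and
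$E_6(\beta)$. But $\trdeg_\Q L\le1$, so this contradicts \eqref{eq:Nes}. Thus
$\dim V_E\le1$, and the lemma follows from \eqref{eq:dim} and Theorem
\ref{thm:s}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Fix $Y\ge2$, and let $M=M(N)$ be the product of the primes $\ell\le Y$ that
divide $N$. Only finitely many $M$ occur. Split $\mu_N$ into $N/M$ cosets of
$\mu_M$. Lemma \ref{lem:finite} applies to all but at most $|Z_M|$ of them. By
\eqref{eq:sigma},
$$
\#\{\zeta\in\mu_N:F(\zeta\alpha)\in L\}\le A\,N\,h(M(N))+B,
$$
where $A$ depends only on $F$, and $B$ only on $F$, $\alpha$ and $Y$. The
function $h(M(N))$ is periodic in $N$. Summing over $N\le Q$ and computing its
mean value, we obtain
$$
\limsup_{Q\to\infty}\frac{\#\{\zeta:\ord\zeta\le Q,\ F(\zeta\alpha)\in L\}}{Q^2}
\le A\prod_{\ell\le Y}\Bigl(1-\frac{\ell-1}{2\ell^2}\Bigr).
$$
The product tends to $0$ as $Y\to\infty$.
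\end{proof}

The case $F=f$ is \eqref{eq:intro4}.

\subsection{Values at $p$-adic points}

Fix an embedding of $\Qbar$ in $\C_p$. If $F$ has integer coefficients, it
converges for $0<|q|_p<1$. One algebraic value now produces others by Galois
conjugation, and so we obtain results at individual points.

\begin{theorem}\label{thm:padic}
Let $F\in\Z((q))$ be a mock theta function, and let $\alpha\in\Qbar$ with
$0<|\alpha|_p<1$. Suppose that for some $N$ the set
$$
E=\{\zeta\in\mu_N:\zeta\alpha\text{ is conjugate to }\alpha\text{ over }\Q_p\}
$$
has more than $(\sigma(N)+1)N/s(N)$ elements. Then $F(\alpha)\in\C_p$ is
transcendental over $\Q$.
\end{theorem}

\begin{proof}
Suppose that $F(\alpha)$ is algebraic. Automorphisms of $\overline{\Q}_p$ over
$\Q_p$ are continuous, so they commute with $F$. Hence $F(\zeta\alpha)$ is
algebraic for all $\zeta\in E$, and evaluation at $\alpha$ maps $V_E$ to
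$\Qbar$. By \eqref{eq:dim} we have $\dim V_E\ge2$. So some nonzero $H\in V_E$
vanishes at $\alpha$.

Apply Lemma \ref{lem:eq} to $H$ with $L=\Qbar$. Equation \eqref{eq:ueq} is an
identity between Laurent series whose coefficients are $p$-adically bounded, so
it can be evaluated at $\alpha$. We get $A_0(j(\alpha))=0$, contrary to the
$p$-adic case of \eqref{eq:MM}.
\end{proof}

\begin{corollary}\label{cor:roots}
Let $F\in\Z((q))$ be a mock theta function, and let $\alpha\in\Qbar$ with
$0<|\alpha|_p<1$. There is an $\ell_0$ such that $F(\beta)$ is transcendental
whenever $\beta^n=\alpha$ and $n$ has a prime factor $\ell\ge\ell_0$.
\end{corollary}

\begin{proof}
Let $K=\Q_p(\alpha)$, with normalized valuation $v$. Using Theorem \ref{thm:s},
choose $\ell_0>\max(3,p,v(\alpha))$ so that $s(\ell)=\ell$ and
$\sigma(\ell)\le\frac12(\ell+1)$ for $\ell\ge\ell_0$.

Write $n=\ell^am$ with $\ell\nmid m$, and put $\beta_1=\beta^{\ell^a}$ and
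$K_1=K(\mu_m,\beta_1)$. The ramification index of $K(\mu_m)/K$ divides
$p^i(p-1)$ for some $i$. The degree of $K_1/K(\mu_m)$ divides $m$, because
$\beta_1^m=\alpha$. So the ramification index $e_1$ of $K_1/K$ is prime to
$\ell$. The normalized valuation of $\beta_1$ in $K_1$ is $e_1v(\alpha)/m$,
which is also prime to $\ell$. Hence $X^{\ell^a}-\beta_1$ is irreducible over
$K_1$, and $\zeta\beta$ is conjugate to $\beta$ for every $\zeta\in\mu_\ell$.
Since $\ell>\frac12(\ell+1)+1$, Theorem \ref{thm:padic} applies to $\beta$ with
$N=\ell$.
\end{proof}

For $F=f$ and $\alpha=p^{1/n}$, the polynomial $X^n-p$ is irreducible over
$\Q_p$. If $\ell\ge5$ divides $n$, we may take $N=\ell$ and $E=\mu_\ell$ in
Theorem \ref{thm:padic}. With \eqref{eq:fdata} this proves \eqref{eq:intro5}.
Similarly, $f(p\zeta)$ is transcendental when $p\ge7$ and $\zeta$ has order $p$,
since then $N=p$ gives $|E|=p-1>\frac12(p+3)$.

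\section{Mock theta functions modulo $p$}\label{sec:modp}

In characteristic $p$ two nonzero coefficients are enough to give
transcendence. A bar denotes reduction modulo $p$.

\begin{theorem}\label{thm:modp}
Let $F=\sum a(n)q^n\in\Z((q))$ be a mock theta function, and let $p$ be any
prime. Suppose that $p\nmid a(n)$ for at least two integers $n>-\lambda$. Then
$\overline F$ is transcendental over $\F_p(q)$. In particular, the reduction of
any mock theta function in $\Z((q))$ is either a Laurent polynomial or
transcendental over $\F_p(q)$.
\end{theorem}

\begin{proof}
Let $n_1\ne n_2$ be two such integers. The rational number $-(n_i+\lambda)/t$ is
negative, so it is a quadratic nonresidue modulo infinitely many primes. Choose
such a prime $\ell_i>\max(p,|n_1-n_2|)$ at which $t$ is a unit and $\lambda$ is
integral, and put $N=\ell_1\ell_2$. Then $p\nmid N$ and
$n_1\not\equiv n_2\pmod N$. By \eqref{eq:S}, neither $n_i$ is congruent modulo
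$N$ to an element of $\cS$.

Let $H_i=F_{n_i}$, in the notation of \eqref{eq:Fr}. Then $H_i\in V_{\mu_N}$ and
$\overline H_i\ne0$. By Theorem \ref{thm:VE} and Lemma \ref{lem:eq} with
$L=\Q$, the quotient $H_1/H_2$ is algebraic over $\Q(j)$. Choose
$\Phi\in\Z[X,Y]$, with coprime coefficients, such that $\Phi(j,H_1/H_2)=0$.
Multiplying by a power of $H_2$ gives an identity in $\Z((q))$. On reducing it
we find
$$
\overline\Phi(\overline j,\rho)=0,\qquad\rho=\overline H_1/\overline H_2,
\qquad\overline\Phi\ne0 .
$$
The order of $\rho$ at $q=0$ is congruent to $n_1-n_2$ modulo $N$, so it is not
zero. Hence $\rho$ is transcendental over $\F_p$, and
$\overline\Phi(X,\rho)$ is a nonzero polynomial in $X$. Thus $\overline j$ is
algebraic over $\F_p(\rho)$.

Suppose that $\overline F$ is algebraic over $\F_p(q)$. Then so is
$\overline F(\zeta q)$ for each $N$-th root of unity
$\zeta\in\overline{\F}_p$. Since $p\nmid N$, formula \eqref{eq:Fr} holds over
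$\overline{\F}_p$, and it shows that $\overline H_1$ and $\overline H_2$ are
algebraic over $\F_p(q)$. Hence so are $\rho$ and $\overline j$. This
contradicts \eqref{eq:Vol}.
\end{proof}

Christol's theorem \cite{Ch} states that a power series over $\F_p$ is algebraic
over $\F_p(q)$ if and only if its coefficients form a $p$-automatic sequence.
This gives the following.

\begin{corollary}\label{cor:auto}
Under the hypothesis of Theorem \ref{thm:modp}, the sequence $a(n)\bmod p$ is
not $p$-automatic. In particular it is not eventually periodic.
\end{corollary}

We end with three examples. For $f$ we have $\lambda=-\frac1{24}$, and every
prime divides at most one of $a(1)=1$, $a(2)=-2$, $a(3)=3$. For
\begin{equation}
\omega(q)=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}
=1+2q+3q^2+\cdots
\label{eq:omega}
\end{equation}
we have $\lambda=\frac23$ \cite{Zw01}, and every prime divides at most one of
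the first three coefficients. This proves \eqref{eq:intro6}, and with it
\cite[Conjecture 1]{Per}. Finally, the Hurwitz class numbers satisfy
$H(7)=H(8)=1$. Applying the corollary to $12\sum H(n)q^n$, we see that
$H(n)\bmod p$ is not $p$-automatic for any $p\ge5$.

\end{document}
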